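\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\TLi}{\dot{\mathbf{F}}^{\alpha}_{\infty,q}}
\newcommand{\TLii}{\dot{\mathbf{F}}^{\alpha}_{\infty,\infty}}
\newcommand{\Bii}{\dot{\mathbf{B}}^{\alpha}_{\infty,\infty}}
\newcommand{\Pe}[1]{\varphi^{\ast\ast}_{#1,\beta}}

\title[Maximal characterizations of anisotropic Triebel-Lizorkin spaces]
{A short proof of the maximal characterizations of anisotropic
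Triebel-Lizorkin spaces with $p=\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of the theorem of Koppensteiner, van Velthoven
and Voigtlaender that characterizes the anisotropic Triebel-Lizorkin spaces
$\TLi$, for all $\alpha\in\R$ and $q\in(0,\infty]$, by discrete and continuous
Peetre-type maximal functions. The proof combines a single pointwise estimate
with Tonelli's theorem and uses no maximal inequality. The identity
$\TLii=\Bii$ is recovered along the way.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{KvVV2}, Koppensteiner, van Velthoven and Voigtlaender showed that the
anisotropic Triebel-Lizorkin spaces with $p=\infty$ can be normed by
Peetre-type maximal functions. Their construction of molecular frames and Riesz
sequences is an application of this theorem. The aim of this note is to give a
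short and elementary proof of the theorem.

Fix a matrix $A\in\mathrm{GL}(d,\R)$ that is \emph{expansive}, meaning that all
its eigenvalues have modulus greater than one. Write
\[
 b:=|\det A| \qquad\text{and}\qquad Q_{\ell,k}:=A^\ell([0,1]^d+k),
 \quad \ell\in\Z,\ k\in\Z^d,
\]
so that $Q_{\ell,k}$ has measure $b^\ell$. Fix also $\varphi\in\SC(\R^d)$ with
\begin{equation}\label{eq:support}
 \widehat\varphi\in C_c^\infty(\R^d\setminus\{0\})
 \qquad\text{and}\qquad
 \sup_{j\in\Z}|\widehat\varphi((A^*)^j\xi)|>0 \quad\text{for all } \xi\neq0,
\end{equation}
and put $\varphi_j:=b^j\varphi(A^j\cdot)$. For $\alpha\in\R$ and
$q\in(0,\infty]$, the \emph{anisotropic Triebel-Lizorkin space} $\TLi$ consists
of the tempered distributions $f$, modulo polynomials, for which the following
quantity is finite:
\begin{align}
 \|f\|_{\TLi}&:=\sup_{\ell\in\Z,\,k\in\Z^d}\bigg(\frac1{b^\ell}\int_{Q_{\ell,k}}
 \sum_{j=-\ell}^\infty\big(b^{\alpha j}|(f*\varphi_j)(x)|\big)^q\,dx\bigg)^{1/q},
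 \qquad q<\infty, \label{eq:def}\\
 \|f\|_{\TLii}&:=\sup_{\ell\in\Z,\,k\in\Z^d}\ \sup_{j\in\Z,\,j\ge-\ell}\
 \frac1{b^\ell}\int_{Q_{\ell,k}}b^{\alpha j}|(f*\varphi_j)(x)|\,dx.
 \label{eq:definfty}
\end{align}
These are the definitions used in \cite{KvVV2}. They go back to
\cite{FJ,Bownik07} for $q<\infty$ and to \cite{BT} for $q=\infty$.

\subsection{Maximal characterizations}

Suppose that $A$ is also \emph{exponential}, that is, $A=\exp(B)$ with
$B\in\R^{d\times d}$. Then $A^s:=\exp(sB)$ and
$\varphi_s:=b^s\varphi(A^s\cdot)$ make sense for every $s\in\R$. Let $\rho_A$ be
the step homogeneous quasi-norm of $A$, recalled in
Section~\ref{sub:expansive}. For $\beta>0$, the \emph{Peetre-type maximal
function} of $f\in\SC'(\R^d)$ is
\[
 \Pe{s}f(x):=\sup_{z\in\R^d}\frac{|(f*\varphi_s)(x+z)|}{(1+\rho_A(A^sz))^\beta},
 \qquad x\in\R^d.
\]
Adding a polynomial to $f$ does not change $f*\varphi_s$, because
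$\widehat\varphi$ vanishes near the origin.

\begin{theorem}[{\cite[Theorem 1.1]{KvVV2}}]\label{thm:main}
Let $A$ be expansive and exponential, let $\varphi\in\SC(\R^d)$ satisfy
\eqref{eq:support}, and let $\alpha\in\R$. The following equivalences hold with
constants independent of $f\in\SC'(\R^d)$.
\begin{enumerate}[(i)]
\item If $q\in(0,\infty)$ and $\beta>1/q$, then
\begin{align*}
 \|f\|_{\TLi}
 &\asymp\sup_{\ell\in\Z,\,k\in\Z^d}\bigg(\frac1{b^\ell}\int_{Q_{\ell,k}}
 \int_{-\ell}^\infty\big(b^{\alpha s}\Pe{s}f(x)\big)^q\,ds\,dx\bigg)^{1/q}\\
 &\asymp\sup_{\ell\in\Z,\,k\in\Z^d}\bigg(\frac1{b^\ell}\int_{Q_{\ell,k}}
 \sum_{j=-\ell}^\infty\big(b^{\alpha j}\Pe{j}f(x)\big)^q\,dx\bigg)^{1/q}.
\end{align*}
\item If $q=\infty$ and $\beta>0$, then
\begin{align*}
 \|f\|_{\TLii}
 &\asymp\sup_{\ell\in\Z,\,k\in\Z^d}\ \sup_{s\in\R,\,s\ge-\ell}\
 \frac1{b^\ell}\int_{Q_{\ell,k}}b^{\alpha s}\Pe{s}f(x)\,dx\\
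 &\asymp\sup_{\ell\in\Z,\,k\in\Z^d}\ \sup_{j\in\Z,\,j\ge-\ell}\
 \frac1{b^\ell}\int_{Q_{\ell,k}}b^{\alpha j}\Pe{j}f(x)\,dx.
\end{align*}
\end{enumerate}
\end{theorem}

Part (ii) is stated in \cite{KvVV2} for $\beta>1$; the proof below gives
$\beta>0$ at no extra cost.

For isotropic dilations, characterizations of this kind are due to Bui and
Taibleson \cite{BT}. Park \cite{Park} proved the discrete isotropic inequality
for general band-limited sequences, with the optimal range of $\beta$, by means
of a sampling expansion and a modified Hardy-Littlewood operator. Related
endpoint results are available for homogeneous groups \cite{HRRV}, for tent
spaces \cite{Haardt} and for matrix weights \cite{BGX}.

\subsection{Method of proof}

The only earlier proof of Theorem~\ref{thm:main} known to us in this generality
is that of \cite[Section 3]{KvVV2}. It has three parts. First, a sub-mean-value
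inequality is established. For $q<1$, this requires a finiteness lemma for the
maximal function and a passage from large to small $\beta$. Second, discrete and
continuous scales are compared by two further estimates, taken from
\cite{KvVV1}. Third, the sub-mean-value inequality is applied with an exponent
smaller than $q$, and the result is estimated using two decompositions into
annuli, the Hardy-Littlewood maximal theorem on a space of homogeneous type, and
the inequalities of Minkowski and Jensen.

Here, the first two parts are replaced by one estimate,
Proposition~\ref{prop:pointwise}, whose two sides involve independent scales.
Its proof absorbs the $L^1$-norm of a Schwartz function instead of a maximal
function, so no question of finiteness arises. The third part is replaced by the
single computation \eqref{eq:tonelli}. The reason is that we keep the exponent
$q$. The remaining problem is then linear in the functions $|f*\varphi_j|^q$,
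and Tonelli's theorem solves it. Apart from textbook Fourier analysis, we use
only the basic properties of $\rho_A$ listed in Section~\ref{sub:expansive}.

The individual devices have precedents, and what is new is their combination.
Sub-mean-value inequalities go back to Str\"omberg and Torchinsky \cite{ST}.
Applying Nikol'skii's inequality to the integrand of a convolution is the
classical way to prove convolution inequalities in $L^q$ for $q<1$; see
\cite{Peetre} and \cite[Sections 1.3 and 1.5]{Triebel}. Passing between sums and
integrals by averaging over a shift of the scales is done as in
\cite{Ullrich,KvVV1,KvVV2}. Convolution with decaying kernels serves as a
substitute for the maximal operator in the theory of variable exponents
\cite{DHR,CK}. Lastly, Lemma~\ref{lem:convolution} is a relative of an estimate
for sequence spaces in \cite[Section 5]{FJ}.

\subsection*{Notation}

We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if
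$X\lesssim Y\lesssim X$. Both sides may be infinite. The constant $C$ may depend
on the fixed data $A,B,\rho_A,\varphi,\alpha,q,\beta$, and any further
dependence is indicated by a subscript. The transpose of $A$ is $A^*$, and
$\widehat h(\xi)=\int_{\R^d} h(x)e^{-2\pi ix\cdot\xi}\,dx$.

\section{Expansive matrices and associated kernels}

This section collects the elementary geometric facts that are needed.

\subsection{Expansive matrices}\label{sub:expansive}

By \cite[Lemma 2.2 and Definition 2.5]{Bownik03}, there are an open ellipsoid
$\Omega$ of measure one, centered at the origin, and a number $r>1$ such that
$r\Omega\subset A\Omega$. The \emph{step homogeneous quasi-norm} is given by
$\rho_A(0)=0$ and $\rho_A=b^j$ on $A^{j+1}\Omega\setminus A^j\Omega$ for
$j\in\Z$. For all $x,y\in\R^d$, it satisfies
\begin{equation}\label{eq:quasinorm}
 \rho_A(Ax)=b\,\rho_A(x)\qquad\text{and}\qquad
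 \rho_A(x-y)\lesssim\rho_A(x)+\rho_A(y).
\end{equation}

Let $E\subset\R^d$ be bounded and measurable. The number of unit cubes $Q_{0,k}$
meeting a translate of $E$ is bounded in terms of $E$ alone. Applying $A^\ell$,
we get
\begin{equation}\label{eq:cover}
 \int_{A^\ell E+w}h(x)\,dx\lesssim_E\sup_{k\in\Z^d}\int_{Q_{\ell,k}}h(x)\,dx
\end{equation}
for all $\ell\in\Z$, all $w\in\R^d$ and all measurable $h:\R^d\to[0,\infty]$.

\subsection{Kernels}

Given $q\in(0,\infty)$ and $\beta>1/q$, define
\[
 K:=\max\{1,\rho_A\}^{-\beta q}\qquad\text{and}\qquad
 K_j:=b^jK(A^j\cdot),\quad j\in\Z.
\]

\begin{lemma}\label{lem:kernel}
Let $A$ be expansive and exponential.
\begin{enumerate}[(i)]
\item $\|K_j\|_{L^1}=\|K\|_{L^1}<\infty$ for all $j\in\Z$.
\item If $j\ge-\ell$, then $K_j\le K_{-\ell}$ outside $A^\ell\Omega$.
\item The function $1/K$ is bounded by a polynomial.
\item $K(y+z)\lesssim K(y)\,(1+\rho_A(A^sz))^{\beta q}$ for all $y,z\in\R^d$ and
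$s\in[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\beta q>1$, we have
$\|K\|_{L^1}\le1+\sum_{i\ge0}b^{i+1}b^{-i\beta q}<\infty$.

(ii) If $y\notin A^\ell\Omega$ and $j\ge-\ell$, then $\rho_A(A^jy)\ge1$. Hence
$K_j(y)=b^{j(1-\beta q)}\rho_A(y)^{-\beta q}$, which decreases in $j$.

(iii) For $i\in\N$ we have $r^i\Omega\subset A^i\Omega$, so $\rho_A\le b^i$ on
$r^i\Omega$. Thus $\rho_A(x)\lesssim(1+|x|)^{\log_rb}$.

(iv) The set $\bigcup_{s\in[0,1]}A^{-s}\Omega$ is bounded, hence contained in
$A^M\Omega$ for some $M\in\N$. So $A^sz\in A^i\Omega$ implies
$z\in A^{i+M}\Omega$, which shows $\rho_A(z)\le b^M\rho_A(A^sz)$. By
\eqref{eq:quasinorm},
\[
 \max\{1,\rho_A(y)\}\lesssim\max\{1,\rho_A(y+z)\}\,(1+\rho_A(A^sz)).
\]
Raising this to the power $\beta q$ gives the claim.
\end{proof}

\section{Maximal function characterizations}\label{sec:maximal}

In this section, $A,\varphi,\alpha,q$ and $\beta$ are as in
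Theorem~\ref{thm:main}(i). For $f\in\SC'(\R^d)$ and $s\in\R$, put
\[
 G_s:=\big(b^{\alpha s}|f*\varphi_s|\big)^q\qquad\text{and}\qquad
 G_s^*:=\big(b^{\alpha s}\Pe{s}f\big)^q.
\]
Clearly $G_s\le G^*_s$. Substituting $A^{-s}z$ for $z$ in the definition of
$\Pe{s}f$ exhibits $G_s^*(x)$ as a supremum of continuous functions of $(s,x)$,
so it is jointly measurable.

\subsection{Sub-mean-value property}

The essential feature of the next estimate is that $s$ and $t$ are unrelated.

\begin{proposition}\label{prop:pointwise}
There is $N\in\N$ such that, for all $f\in\SC'(\R^d)$, $j\in\Z$ and
$s,t\in[0,1]$,
\begin{equation}\label{eq:pointwise}
 G^*_{j+s}(x)\lesssim\sum_{|n|\le N}(K_j*G_{j+n+t})(x),\qquad x\in\R^d.
\end{equation}
\end{proposition}

\begin{proof}
Since $b^{\alpha(j+s)}\asymp_N b^{\alpha(j+n+t)}$, we may assume $\alpha=0$.
Replacing $f$ by $f(A^{-j}\cdot)$ and $x$ by $A^jx$, we may also assume $j=0$.

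\medskip\noindent
\textbf{Step 1.} \emph{(A reproducing formula.)}
The set
\[
 S:=\bigcup_{|u|\le1}\supp\widehat{\varphi_u}
   =\bigcup_{|u|\le1}(A^u)^*\supp\widehat\varphi
\]
is compact and does not contain $0$. By \eqref{eq:support} and compactness,
there is $N\in\N$ such that $m:=\sum_{|n|\le N}|\widehat{\varphi_n}|^2$ is
positive on $S$. Take $\chi\in C_c^\infty(\{m>0\})$ with $\chi=1$ on $S$, and
let $\psi^{(n)}\in\SC(\R^d)$ have Fourier transform
$\chi\,\overline{\widehat{\varphi_n}}/m$. Then
$\varphi_{s-t}=\sum_{|n|\le N}\varphi_n*\psi^{(n)}*\varphi_{s-t}$. Dilating this
identity by $A^t$ and convolving with $f$ gives
\begin{equation}\label{eq:reproducing}
 f*\varphi_s=\sum_{|n|\le N}(f*\varphi_{n+t})*\eta^{(n)},
 \qquad\text{where}\quad \eta^{(n)}:=\big(b^t\psi^{(n)}(A^t\cdot)\big)*\varphi_s .
\end{equation}
As $s$ and $t$ range over $[0,1]$, the functions $\eta^{(n)}$ stay in a bounded
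subset of $\SC(\R^d)$. By Lemma~\ref{lem:kernel}(iii), it follows that,
uniformly in $n,s,t$,
\begin{equation}\label{eq:eta}
 \|\eta^{(n)}\|_{L^1}\lesssim1\qquad\text{and}\qquad
 |\eta^{(n)}|^{\min\{1,q\}}\lesssim K.
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{(Estimate of one term.)}
Fix $|n|\le N$ and $x,z\in\R^d$. Write $g:=f*\varphi_{n+t}$ and
$\eta:=\eta^{(n)}$. Then $(g*\eta)(x+z)$ is the integral of
\[
 h(y):=g(x-y)\,\eta(y+z).
\]
This is a Schwartz function, because $g$ and its derivatives grow at most
polynomially. We claim that
\begin{equation}\label{eq:claim}
 \|h\|_{L^1}^q\lesssim\int_{\R^d}|g(x-y)|^q\,|\eta(y+z)|^{\min\{1,q\}}\,dy.
\end{equation}
For $q\ge1$, this is H\"older's inequality for the measure $|\eta(y+z)|\,dy$.
Let $q<1$. The support of $\widehat h$ lies in
$\supp\widehat{\varphi_s}-\supp\widehat{\varphi_{n+t}}$, and hence in a ball
independent of $f,n,s,t,x,z$. Therefore
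$\|h\|_{L^\infty}\le\|\widehat h\|_{L^1}\lesssim\|\widehat h\|_{L^\infty}
\le\|h\|_{L^1}$, and so
\[
 \|h\|_{L^1}\le\|h\|_{L^\infty}^{1-q}\int_{\R^d}|h(y)|^q\,dy
 \lesssim\|h\|_{L^1}^{1-q}\int_{\R^d}|h(y)|^q\,dy.
\]
As $\|h\|_{L^1}$ is finite, \eqref{eq:claim} follows.

Combining \eqref{eq:claim}, \eqref{eq:eta} and Lemma~\ref{lem:kernel}(iv), we
obtain
\[
 |(g*\eta)(x+z)|^q\lesssim\int_{\R^d}|g(x-y)|^qK(y+z)\,dy
 \lesssim(1+\rho_A(A^sz))^{\beta q}\,(K*G_{n+t})(x).
\]
Apply this to each of the $2N+1$ terms in \eqref{eq:reproducing}, divide by
$(1+\rho_A(A^sz))^{\beta q}$, and take the supremum over $z$.
\end{proof}

\subsection{A convolution inequality}

For a sequence $g=(g_j)_{j\in\Z}$ of measurable functions
$g_j:\R^d\to[0,\infty]$, let
\[
 \|g\|_{\Car}:=\sup_{\ell\in\Z,\,k\in\Z^d}\frac1{b^\ell}\int_{Q_{\ell,k}}
 \sum_{j\ge-\ell}g_j(x)\,dx.
\]
This Carleson-type functional is monotone, positively homogeneous and
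subadditive.

\begin{lemma}\label{lem:convolution}
For every $n\in\Z$, we have
$\|(K_j*g_{j+n})_{j\in\Z}\|_{\Car}\lesssim_n\|g\|_{\Car}$.
\end{lemma}

\begin{proof}
Using \eqref{eq:cover} at level $\ell+|n|$, with $E=A^{-|n|}[0,1]^d$ and
$h=\sum_{j\ge-\ell-|n|}g_j$, we see that
$\|(g_{j+n})_{j\in\Z}\|_{\Car}\lesssim_n\|g\|_{\Car}$. So it suffices to treat
$n=0$.

Fix $Q=Q_{\ell,k}$ and put $H:=\sum_{j\ge-\ell}g_j$. If $y\in A^\ell\Omega$,
then $Q-y\subset Q-A^\ell\Omega$. Otherwise, $K_j(y)\le K_{-\ell}(y)$ for all
$j\ge-\ell$, by Lemma~\ref{lem:kernel}(ii). Tonelli's theorem thus gives
\begin{equation}\label{eq:tonelli}
\begin{aligned}
 \int_Q\sum_{j\ge-\ell}(K_j*g_j)(x)\,dx
 &=\sum_{j\ge-\ell}\int_{\R^d}K_j(y)\int_{Q-y}g_j(x)\,dx\,dy\\
 &\le\|K\|_{L^1}\int_{Q-A^\ell\Omega}H(x)\,dx
   +\int_{\R^d}K_{-\ell}(y)\int_{Q-y}H(x)\,dx\,dy.
\end{aligned}
\end{equation}
By \eqref{eq:cover}, with $E=[0,1]^d-\Omega$ and $E=[0,1]^d$ respectively, both
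integrals of $H$ are $\lesssim b^\ell\|g\|_{\Car}$, uniformly in $y$.
Lemma~\ref{lem:kernel}(i) finishes the proof.
\end{proof}

\subsection{The characterizations for finite \texorpdfstring{$q$}{q}}

Discrete and continuous scales can now be treated at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For a Borel probability measure $\mu$ on $[0,1]$, define sequences $G[\mu]$ and
$G^*[\mu]$ by
\[
 G[\mu]_j:=\int_{[0,1]}G_{j+s}\,d\mu(s),\qquad
 G^*[\mu]_j:=\int_{[0,1]}G^*_{j+s}\,d\mu(s),\qquad j\in\Z.
\]
Let $\nu$ be a second such measure. Integrating \eqref{eq:pointwise} against
$d\mu(s)\,d\nu(t)$ gives
$G^*[\mu]_j\lesssim\sum_{|n|\le N}K_j*G[\nu]_{j+n}$. Hence, by
Lemma~\ref{lem:convolution},
\[
 \|G[\mu]\|_{\Car}\le\|G^*[\mu]\|_{\Car}\lesssim\|G[\nu]\|_{\Car}.
\]
Since $\mu$ and $\nu$ can be interchanged, these three quantities are
equivalent. For the Dirac measure $\nu=\delta_0$, the last one equals
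$\|f\|_{\TLi}^q$ by \eqref{eq:def}. Thus
$\|f\|_{\TLi}^q\asymp\|G^*[\mu]\|_{\Car}$ for every $\mu$. Taking for $\mu$ the
Lebesgue measure gives the continuous characterization, and taking
$\mu=\delta_0$ gives the discrete one.
\end{proof}

\section{The case \texorpdfstring{$p=q=\infty$}{p=q=infinity}}

For $q=\infty$, Proposition~\ref{prop:pointwise} alone is enough.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For every $\beta>0$, we have
$|f*\varphi_s|\le\Pe{s}f\le\|f*\varphi_s\|_{L^\infty}$. So both maximal
expressions in (ii) lie between $\|f\|_{\TLii}$ and
$\sup_{s\in\R}b^{\alpha s}\|f*\varphi_s\|_{L^\infty}$, and it remains to show
that
\begin{equation}\label{eq:besov}
 \sup_{s\in\R}b^{\alpha s}\|f*\varphi_s\|_{L^\infty}\lesssim\|f\|_{\TLii}.
\end{equation}

This inequality does not involve $\beta$. To prove it, let $K$, $G_s$ and $N$ be
as in Section~\ref{sec:maximal} for the parameters $q=1$ and $\beta=2$. By
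Lemma~\ref{lem:kernel}(iv) with $s=0$, any two values of $K$ on the same unit
cube are comparable. Hence the numbers $c_k:=\sup_{Q_{0,k}}K$ satisfy
$\sum_kc_k\lesssim\|K\|_{L^1}<\infty$. For $j\in\Z$, $|n|\le N$ and $x\in\R^d$,
it follows that
\[
 (K_j*G_{j+n})(x)\le\sum_{k\in\Z^d}c_k\,b^j\int_{x-Q_{-j,k}}G_{j+n}(y)\,dy
 \lesssim\|f\|_{\TLii}.
\]
The last step uses \eqref{eq:cover}, with $\ell=-j-n$ and $E=-A^n[0,1]^d$, and
the definition \eqref{eq:definfty}. Proposition~\ref{prop:pointwise} with $t=0$
now gives $G_{j+s}(x)\lesssim\|f\|_{\TLii}$ for all $j\in\Z$, $s\in[0,1]$ and
$x\in\R^d$. This is \eqref{eq:besov}.
\end{proof}

\begin{remark}
The companion statements in \cite{KvVV2} follow as well.
\begin{enumerate}[(a)]
\item The Besov norm
$\|f\|_{\Bii}:=\sup_{j\in\Z}b^{\alpha j}\|f*\varphi_j\|_{L^\infty}$ dominates
$\|f\|_{\TLii}$, so \eqref{eq:besov} shows that $\TLii=\Bii$; cf.\
\cite[Theorem 4.1]{KvVV2}.
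\item The sets $Q_{\ell,k}$ in Theorem~\ref{thm:main} can be replaced by the
balls $A^\ell\Omega+w$, $w\in\R^d$, as in \cite[Theorem 3.3]{KvVV2}. One
direction is \eqref{eq:cover}. The other holds because finitely many translates
of $\Omega$ cover $[0,1]^d$.
\item The discrete characterizations and (a) hold for every expansive matrix,
exponential or not; cf.\ \cite[Remark 3.4]{KvVV2}. Indeed, if one takes $s=t=0$
and $S=\supp\widehat\varphi$ in the proofs, and only integer scales in
\eqref{eq:besov}, then only integer powers of $A$ occur.
\end{enumerate}
\end{remark}

\end{document}
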